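\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amstext,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Rational Generation and the Closability Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weakly closed operator algebras on a separable Hilbert
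space which have the \emph{closability property}, that is, which commute with
no densely defined, nonclosable linear transformation. They are the algebras
for which every cyclic set is \emph{rationally generating}. For a commutative
algebra, one finite rationally generating set is sufficient. These results
extend a theorem of Bercovici, Douglas, Foias, and Pearcy and supply its
converse. Examples show that neither commutativity nor finiteness can be
dropped. We also determine all completely nonunitary contractions $T$, and more
generally all absolutely continuous polynomially bounded operators, for which
$H^\infty(T)$ has the closability property. They are the quasiaffine transforms
of Jordan operators $S^{(n)}\oplus S(m_1)\oplus S(m_2)\oplus\cdots$ such that
$n$ is finite and the inner functions $m_j$ have no nonconstant common divisor.
\end{abstract}

\maketitle

\section{Introduction}

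By Burnside's theorem, an algebra of complex $n\times n$ matrices with no
nontrivial invariant subspace contains every matrix, provided that it contains
the identity. The transitive algebra problem asks whether the corresponding
statement, with density in the weak operator topology in place of equality,
holds on a separable Hilbert space. A negative answer has recently been
announced \cite{OAI}. Many of the known positive results descend from a method
of Arveson \cite{Arv}, and it is natural to ask exactly how far this method
reaches.

Arveson showed that a transitive algebra is dense if two conditions are met.
The closed, densely defined linear transformations commuting with it must be
scalar, and all densely defined linear transformations commuting with it must
be closable. The second condition passes from an algebra to any larger one. He
verified it for maximal abelian selfadjoint algebras and for the analytic
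Toeplitz operators; see \cite[Chapter 8]{RR} for subsequent work.

Following questions of H.~Rosenthal, who named this condition the closability
property, Bercovici, Douglas, Foias, and Pearcy \cite{BDFP} found a common
source for these examples. A vector $h_0$ is \emph{rationally strictly cyclic}
for an algebra $\cA$ if each vector $h$ satisfies $Bh=Ah_0$ for some
$A,B\in\cA$ with $B$ injective. They proved that a commutative algebra with
such a vector has the closability property \cite[Theorem 4.4]{BDFP}, and they
studied this sufficient condition for the algebras $H^\infty(T)$, where $T$ is a
completely nonunitary contraction. Huang \cite{Hu} later obtained necessary and
sufficient conditions in two cases: for the von Neumann algebra of a normal
operator, and for $H^\infty(T)$ when $T$ is of class $C_0$. Our purpose is to
give such conditions for all weakly closed algebras, and explicit ones for all
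the algebras $H^\infty(T)$.

Section \ref{sec:prelim} collects the background. In Section
\ref{sec:criterion} we modify rational strict cyclicity by allowing a set of
vectors in place of $h_0$, and by asking only that the denominators of a given
vector have no common kernel. We call such a set rationally generating. Theorem
\ref{thm:criterion} states that a weakly closed algebra, commutative or not, has
the closability property if and only if all its cyclic sets are rationally
generating. For commutative algebras, one finite rationally generating set
suffices (Theorem \ref{thm:finite}). Section \ref{sec:examples} shows that
this fails for countable sets, that it fails without commutativity even in the
presence of a rationally strictly cyclic vector, and that both theorems require
some topological hypothesis. Section \ref{sec:rank} describes the operators
whose underlying space has finite rank as a module over $H^\infty$. In Section
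\ref{sec:Hinfty} we combine these results to prove that $H^\infty(T)$ has the
closability property if and only if
\[
T\prec S^{(n)}\oplus\bigoplus_{j\ge1}S(m_j),\qquad n<\infty,\quad
m_{j+1}\mid m_j,\quad\bigwedge_{j\ge1}m_j=1.
\]
Here $T$ may be any absolutely continuous polynomially bounded operator. For
contractions, $n=0$ is the case treated by Huang.

Several ideas are borrowed. Rational generation is the notion of rational
extension of modules due to Findlay and Lambek \cite{FL}. The results of
Section \ref{sec:criterion} have ancestors in the work of Lambert \cite{La} and
Herrero \cite{He}, where no denominators occur, and our category arguments
develop the one in \cite[Lemma 6.2]{BDFP}. For contractions, the rank used in
Section \ref{sec:rank} is the shift index of Sz.-Nagy and Foias \cite{SFinj},
studied by Takahashi \cite{Ta} and Gamal' \cite{Ga12}. In particular, Gamal'
proved that a contraction of class $C_{10}$ has finite shift index exactly when
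it is a quasiaffine transform of a shift of finite multiplicity. We make no
claim of priority for the contractive case of Section \ref{sec:rank}. We give a
direct proof which also covers polynomially bounded operators.

\section{Preliminaries}\label{sec:prelim}

All Hilbert spaces are complex and separable, and all subalgebras of the algebra
$\cL(\cH)$ of bounded operators on $\cH$ contain the identity. A linear
transformation $X\colon\cD(X)\to\cH$ \emph{commutes} with $\cA$ if
$A\cD(X)\subset\cD(X)$ and $XAh=AXh$ for $A\in\cA$ and $h\in\cD(X)$. It is
\emph{closable} if the relations $x_j\to0$ and $Xx_j\to y$ imply $y=0$. The
algebra has the \emph{closability property} if every such $X$ with dense domain
is closable. For $E\subset\cH$, we write $\cA E$ for the set of finite sums
$\sum A_ie_i$ with $A_i\in\cA$ and $e_i\in E$. The set $E$ is \emph{cyclic} if
$\cA E$ is dense.

An algebra is \emph{$\sigma$-compact} if it is a countable union of sets which
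are compact in the weak operator topology (WOT). Every WOT-closed or
weak$^*$-closed algebra is $\sigma$-compact. Recall that WOT-compact sets are
bounded and metrizable, and that $B_jh_j\to Bh$ weakly whenever $B_j\to B$ in
the WOT and $h_j\to h$ in norm.

We denote by $S$ and $U$ the shifts on $H^2$ and $L^2=L^2(\T)$, and by
$S^{(n)}$ the shift on $H^2(\C^n)$. Integrals over $\T$ refer to normalized
arclength. For an inner function $m$, the compression of $S$ to
$\cH(m)=H^2\ominus mH^2$ is $S(m)$; this space is zero when $m$ is constant.
Greatest common inner divisors are denoted by $\wedge$, and $N$ is the field of
fractions of $H^\infty$. Functions in $N$ are identified with their boundary
values. A \emph{quasiaffinity} is an injective operator with dense range, and
$T\prec T'$ means that $QT=T'Q$ for some quasiaffinity $Q$. We write $T\sim T'$
if $T\prec T'\prec T$.

An operator $T$ is \emph{absolutely continuous polynomially bounded}, or simply
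\emph{absolutely continuous}, if its polynomial calculus extends to a
homomorphism $u\mapsto u(T)$ on $H^\infty$ which is continuous from the weak$^*$
topology to the WOT. Completely nonunitary contractions have this property.
The algebra $H^\infty(T)=\{u(T):u\in H^\infty\}$ is commutative and
$\sigma$-compact. Absolute continuity passes to restrictions to invariant
subspaces, and $QT=T'Q$ implies $Qu(T)=u(T')Q$ when $T$ and $T'$ are absolutely
continuous. The following facts will be used.

\begin{enumerate}
\item[(a)] A nonzero weak$^*$-closed ideal of $H^\infty$ is generated by an
inner function. Hence a vector annihilated by $u(T)$, for all $u$ in a family
with no nonconstant common inner divisor, is zero. Applying this to $T$ and
$T^*$, we see that $u(T)$ is a quasiaffinity if $m(T)=0$ and $u\wedge m=1$.

\item[(b)] For every polynomially bounded $T$ there are contractions $T',T''$
with $T'\prec T\prec T''$ \cite{BP}. If $T$ is absolutely continuous, so are
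$T'$ and $T''$. Indeed, by the F.~and M.~Riesz theorem, no nonzero operator
intertwines $T$ with a singular unitary operator, in either direction. When $T$
is a contraction, we can take $T'=T''=T$.

\item[(c)] Let $T$ be an absolutely continuous contraction such that each vector
is annihilated by $u(T)$ for some nonzero $u\in H^\infty$. Then $T$ is of class
$C_0$, that is, $m(T)=0$ for some inner function $m$. Every contraction of class
$C_0$ is quasisimilar to an operator $\bigoplus_{j\ge1}S(m_j)$ with
$m_{j+1}\mid m_j$, and to a single $S(m)$ if it has a cyclic vector. See
\cite[Theorems II.3.6, III.2.3, and III.5.1]{Be}.

\item[(d)] If $(f_j)$ is a bounded sequence in $H^2$, $\theta$ is inner, and
$\theta\wedge\bigwedge_jf_j=1$, then $\theta\wedge\sum_j\alpha_jf_j=1$ for some
$(\alpha_j)\in\ell^1$ \cite[Theorem III.1.14]{Be}.

\item[(e)] If $T\prec T'$ are absolutely continuous and $H^\infty(T')$ has the
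closability property, then so does $H^\infty(T)$
\cite[Proposition 5.2(2)]{BDFP}.
\end{enumerate}

We refer to \cite{SF} for the general theory of contractions.

\section{A Criterion for the Closability Property}\label{sec:criterion}

Fix an algebra $\cA\subset\cL(\cH)$.

\begin{defn}
A set $E\subset\cH$ is \emph{rationally generating} for $\cA$ if, for all
$h\in\cH$ and $y\in\cH\setminus\{0\}$, there exists $B\in\cA$ such that
$Bh\in\cA E$ and $By\ne0$.
\end{defn}

If $h_0$ is rationally strictly cyclic, then $\{h_0\}$ is rationally generating.
We begin with a necessary condition, valid for every algebra.

\begin{lem}\label{lem:necessary}
If $\cA$ has the closability property, then every cyclic set is rationally
generating.
\end{lem}

\begin{proof}
Let $E$ be cyclic but not rationally generating. There are vectors $h$ and
$y\ne0$ such that $By=0$ whenever $B\in\cA$ and $Bh\in\cA E$. Therefore
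\[
X(d+Bh)=By,\qquad d\in\cA E,\ B\in\cA,
\]
is a well-defined, densely defined linear transformation commuting with $\cA$.
Choose $d_j\in\cA E$ with $d_j\to h$. Then $h-d_j\to0$ and $X(h-d_j)=y$, so $X$
is not closable.
\end{proof}

The converse depends on uniform bounds for numerators and denominators.

\begin{lem}\label{lem:baire}
Assume that $\cA$ is $\sigma$-compact, $\{e_1,e_2,\dots\}$ is rationally
generating, and $y\ne0$.
\begin{enumerate}
\item There exist an integer $k$, a constant $C>0$, and a nonempty open set
$\Omega\subset\cH$ with the following property. For each $h\in\Omega$ there are
$B,A_1,\dots,A_k\in\cA$, of norm at most $C$, such that
\[
Bh=\sum_{i=1}^kA_ie_i\quad\text{and}\quad\|By\|\ge1.
\]
\item There is a finite set $F\subset\cH$ such that each $h\in\cH$ satisfies
$Bh\in\cA F$ for some $B\in\cA$ with $By\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\cA$ as an increasing union of WOT-compact sets $\mathcal C_k$, and let
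$(z_l)$ be a dense sequence in $\cH$. Let $\Omega_{k,l}$ consist of the vectors
$h$ for which there exist $B,A_1,\dots,A_k\in\mathcal C_k$ with
\[
Bh=\sum_{i=1}^kA_ie_i\quad\text{and}\quad|\langle By,z_l\rangle|\ge1.
\]
These sets cover $\cH$. They are closed: given a convergent sequence in
$\Omega_{k,l}$, pass to a subsequence along which the associated operators
converge in the WOT, and observe that both relations persist in the limit. By
the Baire category theorem, some $\Omega_{k,l}$ has nonempty interior $\Omega$.
Multiplying the operators by $\|z_l\|$, we obtain (1).

For (2), fix $h_*\in\Omega$, set $F=\{h_*,e_1,\dots,e_k\}$, and apply (1) to
$h_*+\varepsilon h$ for small $\varepsilon>0$.
\end{proof}

\begin{thm}\label{thm:criterion}
A $\sigma$-compact algebra, in particular a WOT-closed algebra, has the
closability property if and only if each of its cyclic sets is rationally
generating.
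\end{thm}

\begin{proof}
In view of Lemma \ref{lem:necessary}, only sufficiency requires proof. Let $X$
be densely defined and commute with $\cA$. Assume that $x_j\in\cD(X)$,
$x_j\to0$, and $Xx_j\to y\ne0$. Choose a dense sequence $(e_i)$ in $\cD(X)$. It
is cyclic, hence rationally generating. Let $k,C,\Omega$ be given by Lemma
\ref{lem:baire}, and fix $d\in\Omega\cap\cD(X)$.

Given $t>0$, choose $j$ so large that $d+tx_j\in\Omega$ and
$\|Xx_j-y\|\le1/(2C)$. There are operators $B,A_i\in\cA$ of norm at most $C$ such
that $\|By\|\ge1$ and $B(d+tx_j)=\sum_{i\le k}A_ie_i$. Applying $X$ gives
\[
tBXx_j=\sum_{i=1}^kA_iXe_i-BXd.
\]
Since $\|BXx_j\|\ge1/2$, it follows that
\[
\frac t2\le C\Big(\|Xd\|+\sum_{i=1}^k\|Xe_i\|\Big).
\]
The right side does not depend on $t$, a contradiction.
\end{proof}

In the commutative case, it is enough to examine one finite set.

\begin{thm}\label{thm:finite}
A commutative $\sigma$-compact algebra with a finite rationally generating set
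has the closability property.
\end{thm}

\begin{proof}
We first prove an exchange principle: if $E$ is a countable cyclic set and
$E\cup\{e\}$ is rationally generating, then so is $E$.

Fix $h$ and $y\ne0$. Choose $B_0,A_0\in\cA$ and $d_0\in\cA E$ with
\[
B_0h=A_0e+d_0,\qquad y_0:=B_0y\ne0.
\]
Apply Lemma \ref{lem:baire}(1) to $y_0$ and to an enumeration of $E\cup\{e\}$
which starts with $e_1=e$ and continues with the elements of $E$. Fix
$t>C\|y_0\|$. As $\cA E$ is dense, we have $te-d\in\Omega$ for some $d\in\cA E$.
Thus there are $B,A_1\in\cA$ such that
\[
B(te-d)-A_1e\in\cA E,\qquad\|By_0\|\ge1,\qquad\|A_1\|\le C.
\]
The operator $B_1=tB-A_1$ satisfies $B_1e\in\cA E$ and
$\|B_1y_0\|\ge t-C\|y_0\|>0$. By commutativity,
\[
B_1B_0h=A_0B_1e+B_1d_0\in\cA E,
\]
while $B_1B_0y\ne0$. This proves the principle.

Now let $F$ be finite and rationally generating, and let $E'$ be any cyclic set.
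Choose a countable dense subset $E$ of $\cA E'$. The set $E\cup F$ is rationally
generating, and the principle allows us to remove the elements of $F$ one at a
time. Hence $E$, and with it $E'$, is rationally generating. Theorem
\ref{thm:criterion} applies.
\end{proof}

\begin{cor}
Let $\cA$ be commutative and $\sigma$-compact. Assume that $\cA$ has a finite
cyclic set, or that all its nonzero elements are injective. Then $\cA$ has the
closability property if and only if it has a finite rationally generating set.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:finite}. Under the first assumption, necessity
follows from Lemma \ref{lem:necessary}. Under the second, a dense sequence is
rationally generating by the same lemma. The operators $B$ in Lemma
\ref{lem:baire}(2), applied to any one $y\ne0$, are then injective, so the set
$F$ obtained there is rationally generating.
\end{proof}

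For a single generator, no topological hypothesis is needed. The next result
contains \cite[Theorem 4.4]{BDFP}, and its proof adapts the calculations of that
paper.

\begin{prop}\label{prop:single}
A commutative algebra $\cA$ with a rationally generating set $\{h_0\}$ has the
closability property. Consequently, a commutative algebra with a cyclic vector
$h_0$ has the closability property if and only if $\{h_0\}$ is rationally
generating.
\end{prop}

\begin{proof}
Let $X$ be densely defined and commute with $\cA$, and suppose that $x_j\to0$
and $Xx_j\to y\ne0$. All operators chosen below belong to $\cA$. Choose $A_1,B_1$
with $B_1y=A_1h_0\ne0$, and $d\in\cD(X)$ with $A_1d\ne0$. Next choose $A_2,B_2$
with $B_2d=A_2h_0$ and $B_2A_1d\ne0$. Then $A_2h_0\in\cD(X)$, and $A_2y\ne0$
because
\[
B_1A_2y=A_1A_2h_0=B_2A_1d.
\]
Finally, choose $A_3,B_3$ with $B_3XA_2h_0=A_3h_0$ and $B_3A_2y\ne0$.

If $x\in\cD(X)$ and $Bx=Ah_0$, then
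\[
BB_3A_2Xx=B_3XAA_2h_0=AA_3h_0=BA_3x.
\]
For fixed $x$, the operators $B$ occurring here have no common kernel. Therefore
$B_3A_2Xx=A_3x$. Setting $x=x_j$ and letting $j\to\infty$ gives $B_3A_2y=0$, a
contradiction. The last assertion follows from Lemma \ref{lem:necessary}.
\end{proof}

For instance, consider a Hilbert space of analytic functions on a domain which
contains its multipliers as a dense subset. The multiplier algebra has the
closability property exactly when every function in the space is a quotient of
two multipliers.

\section{Three Counterexamples}\label{sec:examples}

We show first that $\sigma$-compactness cannot be omitted from Theorem
\ref{thm:criterion} or Theorem \ref{thm:finite}.

\begin{prop}
There is a commutative algebra $\cA\subset\cL(\cH)$ without the closability
property such that $\cA E=\cH$ for every cyclic set $E$, and some cyclic set has
two elements.
\end{prop}

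\begin{proof}
Let $\ell$ be a discontinuous linear functional on a Hilbert space $\cV$, and set
$\cH=\C e_1\oplus\C e_2\oplus\cV\oplus\C f$. For $v\in\cV$, define
$N_v\in\cL(\cH)$ by $N_ve_1=v$, $N_ve_2=\ell(v)f$, and $N_v=0$ on
$\cV\oplus\C f$. The operators $cI+N_v$ form a commutative algebra $\cA$ with
$\cA\{e_1,e_2\}=\cH$. A dense invariant linear manifold projects onto
$\C e_1\oplus\C e_2$. Applying the operators $N_v$, we see that it contains
$\cV\oplus\C f$, and hence equals $\cH$.

Define $X$ on $\cH$ by $Xe_1=e_2$, $Xe_2=Xf=0$, and $Xv=\ell(v)f$ for $v\in\cV$.
This transformation commutes with $\cA$. It is everywhere defined and unbounded,
so it is not closable.
\end{proof}

Next, commutativity cannot be omitted from Theorem \ref{thm:finite} or from
\cite[Theorem 4.4]{BDFP}.

\begin{prop}
There is a WOT-closed algebra which has a rationally strictly cyclic vector but
does not have the closability property.
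\end{prop}

\begin{proof}
Let $\cH=H^2(\C h_0\oplus\cG\oplus\cG')$, where $h_0$ is a unit vector and
$\cG,\cG'$ are infinite dimensional. Identify the coefficient space with the
constant functions, and write $\hat x(n)$ for the Taylor coefficients of
$x\in\cH$. Let $K$ be multiplication by $z$, let $P$ be the projection of $\cH$
onto $\cG$, and fix a unitary operator $V\colon\cH\otimes\cG\to\cG'$. For
$g\in\cH$, define
\[
L_gx=\langle x,h_0\rangle Kg+V(g\otimes Px),\qquad x\in\cH.
\]
Since $L_gK=L_gL_{g'}=0$, the finite sums $A=\sum_{p\ge0}K^p(c_pI+L_{g_p})$ form
an algebra. Let $\cA$ be its WOT-closure. The identity $Kg=L_gh_0$ shows that
$h_0$ is rationally strictly cyclic.

For a finite sum $A$ as above,
\begin{equation}\label{eq:taylor}
\widehat{Ax}(n)=\sum_{p\le n}c_p\hat x(n-p)+V(g_n\otimes Px)
+\langle x,h_0\rangle\sum_{p<n}\hat g_p(n-1-p).
\end{equation}
If $e\in\cG$ is a unit vector, then $\widehat{Ae}(n)=c_ne+V(g_n\otimes e)$. Thus,
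along a WOT-convergent net of such sums, each $c_n$ converges and each $g_n$
converges weakly. It follows that every $A\in\cA$ satisfies \eqref{eq:taylor} for
some sequences $(c_p)$ and $(g_p)$.

Choose a dense sequence $x_0,x_1,\dots$ in $\cH$ such that the vectors $Px_i$ are
linearly independent. Suppose that $\sum_{i=0}^kA_ix_i=0$, with $A_i\in\cA$ not
all zero. Denote the sequences associated with $A_i$ by $(c_{i,p})$ and
$(g_{i,p})$, and let $n$ be the least index for which some $c_{i,n}$ or $g_{i,n}$
is nonzero. By \eqref{eq:taylor},
\[
\sum_ic_{i,n}\hat x_i(0)+\sum_iV(g_{i,n}\otimes Px_i)=0.
\]
Applying $P$ shows that all $c_{i,n}$ vanish, and then all $g_{i,n}$ vanish as
well. This is a contradiction.

The set $E=\{x_i:i\ge1\}$ is therefore cyclic, and $Bx_0\in\cA E$ only for
$B=0$. Lemma \ref{lem:necessary} completes the proof.
\end{proof}

Finally, the finite set in Theorem \ref{thm:finite} cannot be replaced by a
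countable one.

\begin{prop}\label{prop:countable}
There is a commutative WOT-closed algebra which has a countable rationally
generating set but does not have the closability property.
\end{prop}

\begin{proof}
Let $(e_j)_{j\ge1}$ be an orthonormal sequence in a Hilbert space $\cV$ whose
closed span $\cV_0$ has infinite codimension. For each finite set $\sigma$ of
positive integers, form the Hilbert tensor product
$\cB_\sigma=\bigotimes_{j\in\sigma}(\C\oplus\cV)$, with $\cB_\varnothing=\C$. Let
$\cB$ be the Hilbert space of families $b=(b_\sigma)$, $b_\sigma\in\cB_\sigma$,
such that
\[
\|b\|^2=\sum_\sigma\frac{\|b_\sigma\|^2}{(|\sigma|!)^2}<\infty.
\]
Define
$(bb')_\sigma=\sum_{\tau\subset\sigma}b_\tau\otimes b'_{\sigma\setminus\tau}$,
where the tensor factors are placed according to their indices. We have
\[
\sum_{\tau\subset\sigma}\binom{|\sigma|}{|\tau|}^{-2}
=\sum_{k=0}^{|\sigma|}\binom{|\sigma|}{k}^{-1}\le3,
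\]
so the Cauchy--Schwarz inequality gives $\|bb'\|\le\sqrt3\,\|b\|\|b'\|$. Thus
$\cB$ is a commutative unital algebra with continuous multiplication.

Write $\kappa_j=1\oplus0$ and $\ell_j(v)=0\oplus v$ for these elements of
$\cB_{\{j\}}$, and set $\kappa_\sigma=\prod_{j\in\sigma}\kappa_j$. Let
$c_\sigma(b)=\langle b_\sigma,\kappa_\sigma\rangle_{\cB_\sigma}$. Since
$c_\sigma(bb')=\sum_{\tau\subset\sigma}c_\tau(b)c_{\sigma\setminus\tau}(b')$, the
common kernel $\cI$ of the functionals $c_\sigma$ is a proper closed ideal.

The algebra $\cB$ acts on the first factor of the Hilbert tensor product
$\cB\otimes\cV$. Consider any sequence $\beta=(\beta_j)$ of bounded linear
functionals on $\cV$ with $\beta_j(e_i)=\delta_{ij}$. Define
$\Lambda_{\sigma,\beta}\colon\cB\otimes\cV\to\cV$ to be zero on
$\cB_\tau\otimes\cV$ for $\tau\ne\sigma$ and, for $\rho\subset\sigma$, set
\[
\Lambda_{\sigma,\beta}\Big(\kappa_{\sigma\setminus\rho}
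\prod_{j\in\rho}\ell_j(v_j)\otimes v\Big)
=\sum R_{j_1}\cdots R_{j_p}v,\qquad R_jx=\beta_j(x)v_j.
\]
The sum is over all orderings $(j_1,\dots,j_p)$ of $\rho$, and it equals $v$ when
$\rho$ is empty. Each term is a tensor product of bounded functionals and an
identity operator, so $\Lambda_{\sigma,\beta}$ is bounded. We have
\begin{align}
\Lambda_{\sigma\cup\{j\},\beta}(\kappa_jx)&=\Lambda_{\sigma,\beta}(x)
&&\text{if }j\notin\sigma,\label{eq:L1}\\
\Lambda_{\sigma,\beta}(b\kappa_j\otimes v)
&=\Lambda_{\sigma,\beta}(b\ell_j(v)\otimes e_j)
&&\text{for all }j,\label{eq:L2}\\
\Lambda_{\sigma,\beta}(b\otimes d)&=c_\sigma(b)d
&&\text{if }\beta_j(d)=0\text{ for all }j.\label{eq:L3}
\end{align}
The first and third identities follow directly from the definition. Both sides of
\eqref{eq:L2} vanish unless $j\in\sigma$. In that case, only the orderings ending
in $j$ contribute to the right side, and $R_je_j=v$.

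Let $\cN$ be the closed submodule consisting of those $x\in\cB\otimes\cV$ such
that $\Lambda_{\sigma,\beta}(bx)=0$ for all $b,\sigma,\beta$. Set
\[
\cH=\cB\oplus(\cB/\cI)\oplus\big((\cB\otimes\cV)/\cN\big),
\]
and let $\cA$ be the algebra of operators by which $\cB$ acts on $\cH$. This
algebra is WOT-closed. Indeed, if the operators given by a net $(b_\alpha)$
converge in the WOT, then $b_\alpha=b_\alpha1$ converges weakly to some $b\in\cB$.
Since $b\mapsto bh$ is bounded for each $h\in\cH$, the limit is the operator given
by $b$.

The operators $\kappa_j$ have no common kernel in $\cH$. On the first two
summands this follows from $(\kappa_jb)_{\sigma\cup\{j\}}=\kappa_jb_\sigma$ for
$j\notin\sigma$, and on the third from \eqref{eq:L1}. The map
$b\otimes v\mapsto b\ell_j(v)$ extends to a contraction
$M_j\colon\cB\otimes\cV\to\cB$, and \eqref{eq:L2} shows that
$\kappa_jx-(M_jx)\otimes e_j\in\cN$ for every $x$. Hence
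$\kappa_j\cH\subset\cA E$ for all $j$, where
\[
E=\{1,\ 1+\cI\}\cup\{1\otimes e_j+\cN:j\ge1\}.
\]
Here each vector is regarded as an element of the appropriate summand. The
countable set $E$ is therefore rationally generating.

Now choose a dense sequence $d_0,d_1,\dots$ in $\cV$ which is linearly independent
modulo $\cV_0$. Suppose that $\sum_{i=0}^kb_i\otimes d_i\in\cN$. We can choose
$\beta$ so that every $\beta_j$ vanishes on $d_0,\dots,d_k$. Then \eqref{eq:L3}
gives $\sum_ic_\sigma(b_i)d_i=0$ for all $\sigma$, so that all $b_i$ belong to
$\cI$. The set
\[
E'=\{1,\ 1+\cI\}\cup\{1\otimes d_i+\cN:i\ge1\}
\]
is cyclic. We have just seen that $b(1\otimes d_0+\cN)\in\cA E'$ implies
$b(1+\cI)=0$. Thus $E'$ is not rationally generating, and Lemma
\ref{lem:necessary} applies.
\end{proof}

\section{Operators of Finite Algebraic Rank}\label{sec:rank}

Let $T\in\cL(\cH)$ be absolutely continuous. Vectors $e_1,\dots,e_n$ are
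\emph{independent} if the relation $\sum u_i(T)e_i=0$, with $u_i\in H^\infty$,
implies that all $u_i$ are zero. The \emph{algebraic rank} $r(T)$ is the supremum
of the sizes of independent sets. Equivalently, it is the dimension over $N$ of
$N\otimes_{H^\infty}\cH$. We also consider the linear manifold of \emph{torsion
vectors}
\[
\cH_0=\{h\in\cH:u(T)h=0\text{ for some }u\in H^\infty\setminus\{0\}\}.
\]
The main step is to find a common denominator for a family of functions in $N$.

\begin{lem}\label{lem:denominator}
Let $\phi\colon\cH\to N$ be a nonzero linear map such that $\phi(Th)=z\phi(h)$.
Assume that there are $\lambda\in\D$ and $C\ge1$ such that, whenever
$\|h\|\le1$, we can write
\begin{equation}\label{eq:uv}
\phi(h)=u/v,\qquad\|u\|_\infty,\|v\|_\infty\le C,\qquad v(\lambda)=1,
\end{equation}
with $u,v\in H^\infty$. Then there is a measurable function $g$ on $\T$, nonzero
almost everywhere, such that $h\mapsto g\phi(h)$ is a bounded operator from $\cH$
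to $H^2$.
\end{lem}

\begin{proof}
In \eqref{eq:uv} we have $\log^+|\phi(h)|\le\log(C/|v|)$ on $\T$. The function on
the right is nonnegative and, by Jensen's inequality, its Poisson integral at
$\lambda$ is at most $\log C$. Hence
\begin{equation}\label{eq:log}
\int\log^+|\phi(h)|\le M:=\frac{1+|\lambda|}{1-|\lambda|}\log C,
\qquad\|h\|\le1.
\end{equation}

We use the unitary asymptote of $T$ (see \cite{Ke}). Fix a Banach limit
$\operatorname{LIM}$. The operator $T$ is isometric for the semi-inner product
$\operatorname{LIM}_j\langle T^jh,T^jh'\rangle$. Passing to the associated Hilbert
space and taking a minimal unitary extension, we obtain a unitary operator
$W\in\cL(\cK)$ and a bounded operator $Z\colon\cH\to\cK$ such that
\[
ZT=WZ,\qquad\|Zh\|^2=\operatorname{LIM}_j\|T^jh\|^2,
\]
and $\cK_0=\bigcup_{j\ge0}W^{-j}Z\cH$ is dense in $\cK$.

If $\|Zh\|<1$, then $\|T^jh\|<1$ for some $j$. Since $|\phi(T^jh)|=|\phi(h)|$ on
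$\T$, the inequality in \eqref{eq:log} holds for such $h$ as well. By scaling,
$Zh=0$ implies $\phi(h)=0$. Therefore
\[
\psi(W^{-j}Zh)=\bar\zeta^{\,j}\phi(h)
\]
defines a linear map from $\cK_0$ to the space $L^0$ of measurable functions on
$\T$, and
\begin{equation}\label{eq:logpsi}
\int\log^+|\psi(x)|\le M,\qquad\|x\|<1.
\end{equation}
If $\|x\|<\delta$ and $t>1$, the set where $|\psi(x)|>t\delta$ has measure at most
$M/\log t$. Thus $\psi$ is continuous for convergence in measure, and it extends
continuously to $\cK$. The extension satisfies \eqref{eq:logpsi} by Fatou's lemma.
It also satisfies
\begin{equation}\label{eq:module}
\psi(f(W)x)=f\psi(x)
\end{equation}
for every bounded Borel function $f$. This is clear for trigonometric
polynomials. The general case follows by approximating $f$ in the $L^2$ space of
the sum of arclength and the spectral measure of $x$.

The closed subspace $\ker\psi$ reduces $W$, and $\psi$ is injective on
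$\cK_1=\cK\ominus\ker\psi$. A nonzero function in $N$ is nonzero almost
everywhere, so there is $x_0\in\cK_1$ with $\psi(x_0)\ne0$ almost everywhere. By
\eqref{eq:module}, $\chi_\omega(W)x_0=0$ exactly when $\omega$ has measure zero.
Given $x\in\cK_1$, let $f$ be an everywhere finite Borel representative of
$\psi(x)/\psi(x_0)$, and set $\omega_k=\{|f|\le k\}$. The injectivity of $\psi$ on
$\cK_1$ gives
\[
(f\chi_{\omega_k})(W)x_0=\chi_{\omega_k}(W)x\to x.
\]
Thus $x_0$ is a $*$-cyclic vector for $W|\cK_1$, with spectral measure equivalent
to arclength. We may therefore identify $W|\cK_1$ with $U$ acting on $L^2$.

With this identification, \eqref{eq:module} and continuity show that
$\psi(f)=\rho f$ for $f\in L^2$, where $\rho=\psi(1)$. By \eqref{eq:logpsi},
$\log^+|\rho|$ is integrable. Let $w\in H^\infty$ be outer with
$|w|=1/\max\{1,|\rho|\}$. Then
\[
Y_0h=w\phi(h)=w\rho\,P_{\cK_1}Zh
\]
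defines a bounded operator $Y_0\colon\cH\to L^2$ with $Y_0T=UY_0$.

We claim that the range of $Y_0$ is not dense. Let $\mathcal F$ consist of those
$f\in L^2$ such that $vf\in H^2$ for some $v\in H^\infty$ with
$\|v\|_\infty\le C$ and $v(\lambda)=1$. These functions $v$ form a
weak$^*$-compact set, so $\mathcal F$ is closed. It is stable under scalar
multiplication, and hence contains $Y_0\cH$ by \eqref{eq:uv}. It does not contain
$(\zeta-\lambda)^{-1}$, and the claim follows.

Thus $\overline{Y_0\cH}$ is a proper invariant subspace for $U$ which contains a
function that is nonzero almost everywhere. By the Beurling--Helson theorem, it
equals $qH^2$ for some unimodular function $q$. Take $g=\bar qw$.
\end{proof}

\begin{prop}\label{prop:Y}
If $r(T)=n<\infty$, there is a bounded operator $Y\colon\cH\to H^2(\C^n)$ with
dense range such that $YT=S^{(n)}Y$ and $\ker Y=\cH_0$. In particular, $\cH_0$ is
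closed.
\end{prop}

\begin{proof}
If $n=0$, then $\cH_0=\cH$. Assume that $n\ge1$, and fix independent vectors
$e_1,\dots,e_n$. Each $h\in\cH$ satisfies a relation
\begin{equation}\label{eq:relation}
v(T)h=\sum_{i=1}^nu_i(T)e_i,\qquad u_i,v\in H^\infty,\ v\ne0.
\end{equation}
By independence, the quotients $\phi_i(h)=u_i/v$ depend only on $h$. The maps
$\phi_i\colon\cH\to N$ are $H^\infty$-linear, their common kernel is $\cH_0$, and
$\phi_i(e_j)=\delta_{ij}$.

For integers $k\ge1$ and $l\ge2$, consider the set of vectors $h$ which satisfy
\eqref{eq:relation} with $\|u_i\|_\infty,\|v\|_\infty\le k$ and $v(1/l)=1$. These
sets cover $\cH$, and they are closed by weak$^*$ compactness. One of them
therefore contains a closed ball, say with center $h_*$ and radius $\delta$. For
$\|h\|\le1$, write
\[
\phi_i(h)=\delta^{-1}\big(\phi_i(h_*+\delta h)-\phi_i(h_*)\big)
\]
and bring the two fractions to a common denominator. We obtain \eqref{eq:uv} with
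$\lambda=1/l$ and $C=\max\{k^2,2k^2/\delta\}$.

Lemma \ref{lem:denominator} now provides functions $g_i$ such that
$Y_1h=(g_i\phi_i(h))_{i=1}^n$ defines a bounded operator into $H^2(\C^n)$. It
intertwines $T$ with $S^{(n)}$, and its kernel is $\cH_0$. By the Beurling--Lax
theorem, the restriction of $S^{(n)}$ to $\overline{Y_1\cH}$ is unitarily
equivalent to $S^{(n')}$ for some $n'\le n$. The vectors $Y_1e_i$ are independent
and $r(S^{(n')})=n'$, so $n'=n$. Composing $Y_1$ with this unitary equivalence
gives $Y$.
\end{proof}

The torsion part can be split off by an argument with adjugate matrices, of the
kind used for Jordan models in \cite{SFjordan}.

\begin{thm}\label{thm:model}
Assume that $r(T)=n<\infty$. There are inner functions $m_j$, with
$m_{j+1}\mid m_j$, such that
\[
T|\cH_0\prec\bigoplus_{j\ge1}S(m_j)\quad\text{and}\quad
T\prec S^{(n)}\oplus\bigoplus_{j\ge1}S(m_j).
\]
\end{thm}

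\begin{proof}
Set $T_0=T|\cH_0$. By fact (b) of Section \ref{sec:prelim}, there are absolutely
continuous contractions with $T_0'\prec T_0\prec T_0''$. Every vector is a torsion
vector for $T_0'$, so (c) gives an inner function $m$ with $m(T_0')=0$. Since
quasiaffinities have dense range, $m(T_0)=0$ and $m(T_0'')=0$. Applying (c) to
$T_0''$ yields the first relation. It remains to prove that
$T\prec S^{(n)}\oplus T_0$, and we may assume that $n\ge1$.

Call a vector $f\in\cH$ \emph{bounded} if the map $u\mapsto u(T)f$ extends to a
bounded operator from $H^2$ to $\cH$. Such vectors are dense. To see this, use (b)
to choose an absolutely continuous contraction $T'$ and a quasiaffinity $Q$ with
$QT'=TQ$. The minimal unitary dilation of $T'$ is absolutely continuous, so for
each $x$ there is a nonnegative $\omega\in L^1$ such that
\[
\|u(T')x\|^2\le\int|u|^2\omega,\qquad u\in H^\infty.
\]
Let $w_j$ be outer with $|w_j|^2=\min\{1,j/\omega\}$ and $w_j(0)>0$. Then
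$w_j\to1$ boundedly in measure. The vectors $Qw_j(T')x$ are bounded, and they
converge to $Qx$.

Let $Y$ be as in Proposition \ref{prop:Y}. Any $n$ bounded vectors
$f_1,\dots,f_n$ determine an operator $G\colon H^2(\C^n)\to\cH$ with
$GS^{(n)}=TG$. The product $YG$ commutes with $S^{(n)}$, so it is multiplication
by a matrix over $H^\infty$. The columns of this matrix are $Yf_1,\dots,Yf_n$.
Since $Y$ has dense range, we can choose such operators $G_j$ so that the matrices
$F_j=YG_j$ converge to the identity matrix, entrywise in $H^2$.

The determinants $\Delta_j=\det F_j$ converge to $1$ in $H^{2/n}$. They have no
nonconstant common inner divisor, because $\theta H^{2/n}$ is closed for every
inner function $\theta$. Set
\[
R_j=\Delta_j(T)-G_j(\operatorname{adj}F_j)Y.
\]
These operators commute with $T$, and
$YR_j=\Delta_jY-F_j(\operatorname{adj}F_j)Y=0$. Thus $R_j\cH\subset\cH_0$ and
$R_j|\cH_0=\Delta_j(T_0)$.

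Put $\gamma_j=1+\|R_j\|+\|\Delta_j\|_\infty$. By (d), there is
$(\alpha_j)\in\ell^1$ such that $\Delta=\sum\alpha_j\Delta_j/\gamma_j$ satisfies
$\Delta\wedge m=1$. The operator $R=\sum\alpha_jR_j/\gamma_j$ maps $\cH$ to
$\cH_0$, and its restriction to $\cH_0$ is $\Delta(T_0)$, a quasiaffinity by (a).
The map $h\mapsto Yh\oplus Rh$ intertwines $T$ with $S^{(n)}\oplus T_0$, and it is
injective because $\ker Y=\cH_0$. The closure of its range contains
$\{0\}\oplus\cH_0$, hence also $Y\cH\oplus\{0\}$. It is therefore a
quasiaffinity.
\end{proof}

\section{Algebras of the Form $H^\infty(T)$}\label{sec:Hinfty}

We can now determine when $H^\infty(T)$ has the closability property. In
particular, the phenomenon of Proposition \ref{prop:countable} does not occur for
these algebras.

\begin{thm}\label{thm:main}
Let $T\in\cL(\cH)$ be an absolutely continuous polynomially bounded operator, for
instance a completely nonunitary contraction. The following are equivalent:
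\begin{enumerate}
\item $H^\infty(T)$ has the closability property.
\item $H^\infty(T)$ has a countable rationally generating set.
\item There are an integer $n\ge0$ and inner functions $m_j$, with
$m_{j+1}\mid m_j$ and $\bigwedge_jm_j=1$, such that
\[
T\prec J:=S^{(n)}\oplus\bigoplus_{j\ge1}S(m_j).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\cH\ne\{0\}$. The implication $(1)\Rightarrow(2)$ follows from
Lemma \ref{lem:necessary}, applied to a dense sequence.

Assume (2). By Lemma \ref{lem:baire}(2), for each $y\ne0$ there are vectors
$f_1,\dots,f_k$ such that every $h\in\cH$ satisfies a relation
\begin{equation}\label{eq:finite}
v(T)h=\sum_{i=1}^ku_i(T)f_i,\qquad v(T)y\ne0.
\end{equation}
In particular $v\ne0$, so $r(T)\le k$. Let $n=r(T)$, let the functions $m_j$ be
given by Theorem \ref{thm:model}, and let $Q$ be a quasiaffinity with $QT=JQ$. We
must show that $\theta=\bigwedge_jm_j$ is constant.

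Suppose that it is not. The relation $T|\cH_0\prec\bigoplus S(m_j)$ shows that
$m_1(T)$ vanishes on $\cH_0$, while $(m_1/\theta)(T)$ does not. Hence there is
$y\ne0$ with $\theta(T)y=0$. Choose $f_1,\dots,f_k$ as in \eqref{eq:finite} for
this $y$.

Denote by $q_j(h)\in H^2$ the component of $Qh$ in $\cH(m_j)$. The system
\[
\sum_{j=1}^{k+1}a_jq_j(f_i)=0,\qquad i=1,\dots,k,
\]
has a nonzero solution over the field $N$. After clearing denominators and
removing a common inner factor, we may assume that $a_j\in H^\infty$ and
$\bigwedge_ja_j=1$. Define a bounded operator $\Gamma\colon\cH\to H^2$ by
$\Gamma h=\sum_{j=1}^{k+1}a_jq_j(h)$. Then $\Gamma f_i=0$ and, since $\theta$
divides each $m_j$,
\begin{equation}\label{eq:Gamma}
\Gamma u(T)h-u\Gamma h\in\theta H^2,\qquad u\in H^\infty,\ h\in\cH.
\end{equation}

Let $(h_l)$ be a dense sequence in the unit ball of $\cH$, and let $\eta$ be an
inner function dividing $\theta$ and every $\Gamma h_l$. Since $Q$ has dense range,
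$\eta$ divides $a_jP_{\cH(m_j)}1$ for $j\le k+1$. As
$1-P_{\cH(m_j)}1\in m_jH^2$, it divides every $a_j$, and is therefore constant.
By fact (d), there is a vector $h=\sum\alpha_lh_l$ with
$\theta\wedge\Gamma h=1$. For this vector, \eqref{eq:finite} and \eqref{eq:Gamma}
give $v\Gamma h\in\theta H^2$. Thus $\theta$ divides $v$, and $v(T)y=0$, contrary
to \eqref{eq:finite}. This proves (3).

Finally, assume (3). By fact (e), it suffices to show that $H^\infty(J)$ has the
closability property. Let $\mathcal M_k$ be the closure of the range of $m_k(J)$.
Then $J_k=J|\mathcal M_k$ is unitarily equivalent to the finite sum
\[
S^{(n)}\oplus\bigoplus_{j<k}S(m_j/m_k).
\]
Take in each copy of $H^2$ the function $1$, and in each remaining summand the
projection of $1$. These vectors form a finite rationally generating set. Indeed,
given finitely many functions in $H^2$, there is an outer function
$v\in H^\infty$ whose products with them are bounded, and $v(J_k)$ is injective.
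By Theorem \ref{thm:finite}, $H^\infty(J_k)$ has the closability property.

Let $X$ be densely defined and commute with $H^\infty(J)$, and suppose that
$x_l\to0$ and $Xx_l\to y$. The restriction of $X$ to $m_k(J)\cD(X)$ is densely
defined in $\mathcal M_k$, takes values in $\mathcal M_k$, and commutes with
$H^\infty(J_k)$. It is therefore closable. Since $m_k(J)x_l\to0$ and
$Xm_k(J)x_l\to m_k(J)y$, we obtain $m_k(J)y=0$ for all $k$. As
$\bigwedge_km_k=1$, fact (a) gives $y=0$.
\end{proof}

For cyclic contractions, the sufficient condition of \cite{BDFP} turns out to be
necessary in its original form.

\begin{cor}\label{cor:cyclic}
For a completely nonunitary contraction $T$ with a cyclic vector, the following
are equivalent:
\begin{enumerate}
\item $H^\infty(T)$ has the closability property.
\item $H^\infty(T)$ has a rationally strictly cyclic vector.
\item $T\sim S$, or $T\sim S(m)$ for some inner function $m$.
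\end{enumerate}
\end{cor}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are
\cite[Corollary 5.6 and Theorem 4.4]{BDFP}. Assume (1), and let $h_0$ be cyclic.
By Lemma \ref{lem:necessary}, each $h\ne0$ satisfies a relation
$v(T)h=u(T)h_0\ne0$. Thus $r(T)\le1$, and $h$ is a torsion vector if and only if
$h_0$ is.

If $h_0$ is a torsion vector, then $T\sim S(m)$ by fact (c). Otherwise $r(T)=1$ and
$\cH_0=\{0\}$, so $T\prec S$ by Proposition \ref{prop:Y}. As in the proof of
Theorem \ref{thm:model}, there is an outer function $w$ such that $f=w(T)h_0$ is a
bounded vector. This vector is cyclic and is not a torsion vector. Since every
function in $H^2$ is a quotient of bounded functions, the extension of
$u\mapsto u(T)f$ to $H^2$ is injective. It is therefore a quasiaffinity, and
$S\prec T$.
\end{proof}

Recall from \cite{BDFP} that an algebra is \emph{confluent} if any two nonzero
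vectors can be sent to the same vector by injective elements of the algebra. When
$\dim\cH>1$, confluence of $H^\infty(T)$ amounts to $r(T)=1$ and $\cH_0=\{0\}$. By
Proposition \ref{prop:Y}, it is thus equivalent to $T\prec S$. In particular, the
equivalent conditions in \cite[Theorem 7.4]{BDFP} are always satisfied under the
hypotheses of that theorem. For contractions, this also follows by combining
\cite[Theorem 6.4(6)]{BDFP} with \cite{Ga12}.

For contractions of class $C_{1\cdot}$, the closability property can be read off
from the defect operator.

\begin{cor}
Let $T$ be an absolutely continuous contraction on a nonzero space such that
$\lim_j\|T^jh\|>0$ for all $h\ne0$. Then $H^\infty(T)$ has the closability
property if and only if $T^{*j}\to0$ strongly, $I-T^*T$ is of trace class, and
$1\le\dim\ker T^*<\infty$.
\end{cor}

\begin{proof}
The powers of a contraction of class $C_0$ tend strongly to zero, so
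$\cH_0=\{0\}$. By Theorem \ref{thm:main} and Proposition \ref{prop:Y}, the
closability property is equivalent to $T\prec S^{(n)}$ for some finite $n\ge1$. By
\cite[Corollary 3.2]{Ga08}, this relation holds if and only if $T$ is of class
$C_{10}$, $I-T^*T$ is of trace class, and $\dim\ker T^*=n$.
\end{proof}

We close by returning to transitive algebras. Outside the class $C_0$, the second
of Arveson's two conditions, when it holds for $H^\infty(T)$, yields the first.
The eigenvalue argument is the one familiar from the case of the shift; see
\cite[Chapter 8]{RR}.

\begin{cor}
Let $T$ be absolutely continuous, with $u(T)\ne0$ for every nonzero
$u\in H^\infty$. If $H^\infty(T)$ has the closability property, then every
transitive algebra containing $T$ is WOT-dense in $\cL(\cH)$.
\end{cor}

\begin{proof}
We may assume that the transitive algebra $\mathcal T$ is WOT-closed. It then
contains $H^\infty(T)$ and has the closability property. By Arveson's theorem,
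recalled in the introduction, it suffices to show that every closed, densely
defined $X$ commuting with $\mathcal T$ is scalar.

By Theorems \ref{thm:model} and \ref{thm:main}, $n=r(T)$ is finite and positive.
Let $Y$ be as in Proposition \ref{prop:Y}. Since $X$ sends torsion vectors to
torsion vectors, the map $Yd\mapsto YXd$, $d\in\cD(X)$, is well defined and
$H^\infty$-linear. It is therefore given by an $n\times n$ matrix $\Phi$ over $N$.
Choose $\lambda\in\D$ which is not a pole of $\Phi$, a scalar $\mu$, and a nonzero
row vector $\xi$ with $\xi\Phi(\lambda)=\mu\xi$. The nonzero continuous functional
$h\mapsto\xi(Yh)(\lambda)$ vanishes on the range of $X-\mu I$. The closure of this
range is then a proper invariant subspace for $\mathcal T$, so it is zero.
\end{proof}

\end{document}
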